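\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spec}{\mathrm{Spec}\,}
\newcommand{\dom}{\mathrm{Dom}\,}
\newcommand{\dist}{\mathrm{dist}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\title[Approximation without a gap]{Non-variational approximation of
eigenvalues without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the number of points that the second-order
projection method places near an arbitrary real number. The bound
involves only the residuals of the trial space and an absolute
constant, and it makes no assumption on the spectrum. A converse shows
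that the resulting criterion for convergence is necessary and
sufficient, among criteria based on the order of magnitude of the
residuals. Boulton's theorem on discrete eigenvalues, and the optimal
rate found later by Strauss, are special cases. Both extend to embedded
eigenvalues and to eigenvalues of infinite multiplicity, under a
condition which we show to be sharp.
\end{abstract}

\maketitle

\section{Introduction}

Consider a self-adjoint operator $M$ in a Hilbert space $\CH$ and a
finite-dimensional trial space $\CL\subset\dom M$. Inside a gap of the
essential spectrum, the Galerkin eigenvalues may bear no relation to
$\spec M$. The second-order method of Davies, Levitin and Shargorodsky
\cite{dav,sh1,lesh} replaces them by the set $\spec P$ of zeros of
$\det P$, where $P(z)$ acts on $\CL$ by
\begin{equation}\label{e1}
 \langle P(z)u,v\rangle=\langle (M-z)u,(M-\bar z)v\rangle .
\end{equation}
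If $z\in\spec P$, then $\spec M$ has a point within $|\Im z|$ of
$\Re z$. So the method does not pollute, and the question is which
points of $\spec M$ it finds.

Boulton \cite{bou1,bou2} proved that it finds the discrete spectrum. Let
$\Pi_n$ be the orthogonal projections onto spaces
$\CL_n\subset\dom M^2$, with polynomials $P_n$. The main theorem of
\cite{bou2} states that $\dist(\lambda,\spec P_n)=O(\delta(n)^{1/2})$,
provided $\lambda$ is isolated, has finite multiplicity, and its
normalized eigenvectors satisfy
\begin{equation}\label{e2}
 \|\Pi_nM^k\Pi_n\psi-\lambda^k\psi\|\leq\delta(n)\to0,\qquad k=0,1,2.
\end{equation}
Boulton and Strauss \cite{bost} added a count of multiplicities. Strauss
\cite{str} obtained the optimal rate, which is linear in the graph norm
distance from the eigenspace to $\CL_n$; see also \cite{boho}. All these
results depend on the gap around $\lambda$.

Much less is known without a gap. Shargorodsky \cite{sh2} showed that
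parts of the essential spectrum can be missed. The general positive
result known to us is in \cite[Section~2]{bost}: for bounded $M$, a point
$\lambda$ is found if there are unit vectors $u_n\in\CL_n$ with
$\|(M-\lambda)u_n\|^{1/(2\dim\CL_n)}\to0$. This asks for residuals which
are super-exponentially small in the dimension.

Let $N(t)$ be the largest dimension of a subspace of $\CL$ on which
$\|(M-\lambda)u\|\leq t\|u\|$. Our main result reads as follows:
\emph{for every $M$, every $\CL$, every real $\lambda$ and all
$0<t\leq\tau$, the disc $|z-\lambda|<\tau$ contains at least
\[
 N(t)-100\,\frac{t}{\tau}\,N(\tau)
\]
conjugate pairs of zeros of $\det P$}. Thus $\lambda$ is found as soon as
the density $N(t)/t$ has a high enough peak at a small scale. We also
prove that, without such a peak, $\lambda$ can be missed. In particular,
the condition from \cite{bost} can be replaced by
$\|(M-\lambda)u_n\|\dim\CL_n\to0$, for any $M$.

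Section~2 states the general results. Section~3 applies them to
Schr\"odinger operators and describes two extremal models. Section~4
develops the matrix inequalities behind the proofs, which occupy
Section~5. In Section~6 we show that the condition for eigenvalues in
the essential spectrum cannot be weakened.

\section{Speed of convergence without a gap: general results}

Fix $\lambda\in\R$ and let $d=\dim\CL$. By \eqref{e1},
\[
 P(z)=z^2-2zA+B,\qquad A=A^*,\quad B\geq A^2 .
\]
We call any such matrix polynomial a \emph{pencil}, and say that it is
\emph{strict} if $B-A^2$ is positive definite. Every pencil arises from
some $M$ and $\CL$, as noted in \cite[Proposition~2.1]{sh2}: take
\begin{equation}\label{e3}
 M=\begin{pmatrix}A&V\\V&0\end{pmatrix},\qquad V=(B-A^2)^{1/2},\qquad
 \CL=\C^d\oplus0 .
\end{equation}

Since $\det P\geq0$ on $\R$, its zeros can be listed with multiplicity
as $z_1,\bar z_1,\dots,z_d,\bar z_d$, where $\Im z_j\geq0$. We order them
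so that $r_j:=|z_j-\lambda|$ is non-decreasing. The \emph{residuals}
$s_1\leq\dots\leq s_d$ are the square roots of the eigenvalues of
$P(\lambda)$, that is, the singular values of $(M-\lambda)|\CL$. We put
$s_{d+1}=\infty$ and
\[
 N(t)=\#\{j:s_j\leq t\},\qquad \nu(\tau)=\#\{j:r_j<\tau\}.
\]
The error $r_1=\dist(\lambda,\spec P)$ always obeys the familiar bound
$r_1\geq s_1$. Indeed, if $P(z_1)u=0$ and $\|u\|=1$, then
$\langle P(x)u,u\rangle=|x-z_1|^2$ for real $x$.

\begin{theorem}\label{t1}
For all $0<t\leq\tau$,
\begin{equation}\label{e4}
 \nu(\tau)\geq N(t)-100\,\frac t\tau\,N(\tau).
\end{equation}
Moreover,
\begin{equation}\label{e5}
 \min\{r_1,s_{k+1}\}\leq100\,k\,s_1,\qquad k=1,\dots,d .
\end{equation}
\end{theorem}

In particular, if $\spec P$ avoids the disc $|z-\lambda|<r$, then
\begin{equation}\label{e6}
 \frac{N(t)}{t}\leq\Gamma\,\frac{N(\tau)}{\tau}
 \qquad\text{for all }0<t\leq\tau\leq r
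\end{equation}
holds with $\Gamma=100$. Up to constant factors, this is the only
restriction on the residuals.

\begin{theorem}\label{t2}
There is an absolute constant $b$ with the following property. Let
$0<\hat s_1\leq\dots\leq\hat s_d$ be numbers whose counting function
satisfies \eqref{e6} for some $r>0$ and $\Gamma\geq1$. Then there is a
pencil of size $d$ with $r_1>r$ and
$b^{-1}\hat s_j\leq s_j\leq b\,\Gamma\hat s_j$ for all $j$.
\end{theorem}

The two theorems give a complete criterion. For a sequence of pencils
$P_n$, let $\Gamma_n(r)\in[1,\infty]$ be the least $\Gamma\geq1$ in
\eqref{e6}. Call a second sequence \emph{comparable} to $P_n$ if the
sizes agree and its residuals satisfy $s_j/c\leq s_j'\leq cs_j$, with
$c\geq1$ independent of $j$ and $n$.

\begin{corollary}\label{c3}
The error $r_1$ tends to zero for every sequence comparable to $P_n$ if
and only if $\Gamma_n(r)\to\infty$ for every $r>0$.
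\end{corollary}
\begin{proof}
If $\Gamma_n(r)>100c^2$, there are $t\leq\tau\leq r$ with
$N(t)>100c^2(t/\tau)N(\tau)$. This forces $ct\leq\tau/c$. The comparable
pencil has $N'(ct)\geq N(t)$ and $N'(\tau/c)\leq N(\tau)$, so
$\nu'(\tau/c)>0$ by \eqref{e4}. Conversely, if $\Gamma_n(r)$ is bounded
along a subsequence, Theorem~\ref{t2} gives comparable pencils with
$r_1>r$ along it.
\end{proof}

For eigenvalues we obtain the following.

\begin{corollary}\label{c4}
Let $M\psi=\lambda\psi$ with $\|\psi\|=1$, and suppose that
\[
 \varepsilon:=\min_{u\in\CL}\big(\|u-\psi\|+\|(M-\lambda)u\|\big)\leq1/2 .
\]
Let $\tau>0$ and $k=\max\{1,N(\tau)\}$. If $200k\varepsilon<\tau$, then
$r_1\leq200k\varepsilon$.
\end{corollary}
\begin{proof}
Apply \eqref{e5}, noting that $s_1\leq2\varepsilon$ and $s_{k+1}>\tau$.
\end{proof}

Suppose that $\lambda$ is a discrete eigenvalue and that $\tau$ is less
than its distance to the rest of $\spec M$. Then $N(\tau)$ is at most the
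multiplicity of $\lambda$, and Corollary~\ref{c4} gives the eigenvalue
rate of \cite{str} with an explicit constant. Under \eqref{e2} we have
$\|P_n(\lambda)\Pi_n\psi\|\leq(1+|\lambda|)^2\delta(n)$. Hence
$s_1=O(\delta(n)^{1/2})$, and \eqref{e5} contains the main theorem of
\cite{bou2}. For an arbitrary eigenvalue, the method converges as soon
as $\varepsilon\to0$ and $N(\tau)\varepsilon\to0$ for one fixed $\tau$.
This holds in particular if $\varepsilon\dim\CL\to0$.

Our last general result identifies the best leading constant in
\eqref{e5}, for each $k$ and independently of the dimension.

\begin{theorem}\label{t5}
If $1\leq k\leq d$ and $500ks_1<s_{k+1}$, then
\[
 s_1\leq r_1\leq\cot\Big(\frac{\pi}{2k+2}\Big)\,
 \frac{s_1}{1-500ks_1/s_{k+1}} .
\]
For no $k$ and $d$ can the cotangent be replaced by a smaller number.
\end{theorem}

Taking $k=1$, we see that $r_1/s_1\to1$ whenever $s_1/s_2\to0$, whether
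or not $\lambda$ is isolated. We do not claim that the numbers $100$ and
$500$ are optimal.

\section{Speed of convergence: examples}

\subsection{Schr\"odinger operators}
Let $M=-\Delta+v$ in $L^2(\R^p)$, with $v$ real and bounded. Let $\CL$
consist of $W^{2,2}$ functions supported in a cube of side $\ell\geq1$.
If $\|(M-\lambda)u\|\leq\|u\|$, then
$\|\nabla u\|^2\leq(1+|\lambda|+\|v\|_\infty)\|u\|^2$. The min-max
principle for the Dirichlet Laplacian gives $N(1)\leq c\ell^p$, where $c$
depends only on $p$, $\lambda$ and $\|v\|_\infty$. So every eigenvalue,
embedded or not, is found with error $O(\ell^p\varepsilon)$ once
$\ell^p\varepsilon\to0$. The dimension of $\CL$ plays no role, however
fine the mesh.

Now let $M=-\Delta+v$ in $\ell^2(\Z^p)$, with $v$ real and bounded, and
let $\CL_n$ consist of the functions supported in $[-n,n]^p$. Every
eigenvalue with an exponentially decaying eigenfunction is approximated
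at an exponential rate. If such eigenfunctions form a basis, as under
complete Anderson localization, then $\dist(\lambda,\spec P_n)\to0$ for
all $\lambda\in\spec M$.

\subsection{A multiplication operator}\label{ss2}
The next model is a self-adjoint relative of the bilateral shift
considered in \cite[Section~1]{str}. Let $M$ be multiplication by
$\tan(x/2)$ in $L^2(-\pi,\pi)$, and let $\CL$ be spanned by
$\cos(x/2)e^{ijx}$, $j=1,\dots,d$. In this basis the form \eqref{e1} is,
up to a constant factor, the Toeplitz matrix with symbol
\[
 \Big(\sin\frac x2-z\cos\frac x2\Big)^2
 =\frac{z^2+1}{2}+\frac{(z+i)^2}{4}e^{ix}+\frac{(z-i)^2}{4}e^{-ix}.
\]
The determinant of a tridiagonal Toeplitz matrix depends only on the
diagonal entry and the product of the two off-diagonal entries. Hence
$\det P(z)=(z^2+1)^d$. The Toeplitz matrix with symbol $\cos x$ has
eigenvalues $\cos\frac{j\pi}{d+1}$. So for $\lambda=0$,
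\[
 r_j=1,\qquad s_j=\tan\frac{j\pi}{2d+2},\qquad j=1,\dots,d .
\]
Take this pencil with size $k$, form its direct sum with $d-k$ scalar
pencils $z^2+R^2$, and let $R\to\infty$. This proves the last assertion
of Theorem~\ref{t5}.

\subsection{A bounded model}
The following pencils are the building blocks for Theorem~\ref{t2} and
for Section~6. The idea of prescribing $\spec P$ through a triangular
factor comes from \cite[Lemma~2.2]{sh2}.

\begin{lemma}\label{l6}
For each $m\geq1$ there are a strict pencil of size $m$ and a unit
vector $u$ such that $\|B\|^{1/2}\leq32$, all the zeros satisfy $\Re z=0$
and $|z|>1$, and
\[
 Au=0,\qquad \langle Bu,u\rangle^{1/2}\leq100/m .
\]
\end{lemma}
\begin{proof}
Put $h=\pi/(m+1)$, $\gamma=1-\cos h$ and $D_j=20/j$. For $v\in\R^m$, with
$v_0=v_{m+1}=0$, define $(Dv)_j=D_jv_j$ and
\begin{align*}
 (Y_0v)_j&=v_j-\tfrac12(v_{j-1}+v_{j+1}),&
 (K_0v)_j&=\tfrac12(v_{j-1}-v_{j+1}),\\
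 (Y_1v)_j&=\gamma\sum_lv_l,&
 (K_1v)_j&=\gamma\sum_l\mathrm{sgn}(l-j)\,v_l .
\end{align*}
Then $Y=Y_0+D+Y_1$ is symmetric and $K=K_0+K_1$ is antisymmetric. The
matrix $W=Y+K$ is upper triangular, with diagonal entries $1+D_j+\gamma$.
Since $\|Y_1\|,\|K_1\|\leq\gamma m\leq5/m$, we have $\|W\|\leq32$. Let
\[
 P(z)=(z+iW^*)(z-iW),\qquad\text{so that}\qquad A=iK,\quad B=W^*W .
\]
The zeros are $\pm i(1+D_j+\gamma)$.

The matrix $B-A^2$ is real and symmetric, with quadratic form
$\|Yv\|^2+2\langle Yv,Kv\rangle$. Let $v\neq0$ and $a=\|Dv\|$. Then
$|v_1|\leq a/20$ and $\|Y_1v\|,\|K_1v\|\leq a/4$. As
$D_j-D_{j+1}=D_jD_{j+1}/20$, we also have
\[
 E:=\sum_{j<m}(D_j-D_{j+1})|v_jv_{j+1}|\leq a^2/20 .
\]
From $2D_{j+1}|v_jv_{j+1}|\leq D_jv_j^2+D_{j+1}v_{j+1}^2$ we get
$\langle Y_0v,Dv\rangle\geq-E/2$. Hence
$a\|Yv\|\geq\langle Yv,Dv\rangle\geq0.7a^2$, and
\[
 \|Yv\|^2+2\langle Yv,K_1v\rangle\geq\|Yv\|(\|Yv\|-a/2)\geq0.14a^2 .
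\]
With $\beta=\gamma\sum v_l$, so that $|\beta|\leq a/4$, summation by parts
gives
\begin{align*}
 2\langle Yv,K_0v\rangle
 &=\tfrac12(v_m^2-v_1^2)+\sum_{j<m}(D_{j+1}-D_j)v_jv_{j+1}
   +\beta(v_1-v_m)\\
 &\geq-\tfrac12(|\beta|+|v_1|)^2-E\geq-0.095a^2 .
\end{align*}
The sum of the last two displays is positive, so $P$ is a strict pencil.

Finally let $u_j=\sin jh$. Then $(K_0u)_j=-\sin h\cos jh$, while
$(K_1u)_j=\gamma\cot(h/2)\cos jh=\sin h\cos jh$. So $Ku=0$. Since
$Y_0u=\gamma u$, $|(Du)_j|\leq20h$ and $\|u\|^2=(m+1)/2$,
\[
 \|Wu\|=\|Yu\|\leq\big(\gamma(m+1)+20\sqrt2\,h\big)\|u\|\leq30h\|u\| .
\]
It remains to normalize $u$.
\end{proof}

\section{The dissipative factor and its phases}

From now on $\lambda=0$, which is no loss of generality. In this section
$P$ is strict, so that $P(x)>0$ for real $x$ and $\Im z_j>0$. We call a
matrix $T$ \emph{dissipative} if $\Im T=(T-T^*)/2i$ is positive definite.
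We write $\rho(T)$ for its spectral radius and
$\sigma_1(T)\geq\sigma_2(T)\geq\dots$ for its singular values, continued
by zeros.

\subsection{Factorization}
We use a standard theorem on the algebraic Riccati equation
\cite[Chapters~9 and 16]{laro}: if $F$ is a square complex matrix and
$C>0$, then $Y^2-F^*Y-YF=C$ has a solution $Y>0$. Take $F=iA$ and
$C=B-A^2$, and put $Z=A+iY$. Then $Z^*Z=B$, and
\[
 P(z)=(z-Z^*)(z-Z).
\]
A factorization of this kind appears in \cite[Section~2]{bou2}. What
matters here is that $Z$ is dissipative. Its eigenvalues are therefore
$z_1,\dots,z_d$, and its singular values are the $s_j$. The matrix
\begin{equation}\label{e7}
 T=-Z^{-1}
\end{equation}
is dissipative as well, because $\Im T=T^*YT$. It has
$\sigma_j(T)=1/s_j$ and $\rho(T)=1/r_1$.

Let $\CL'$ be an invariant subspace of $Z$. The compression of $P$ to
$\CL'$ equals $(z-Z'^*)(z-Z')$, where $Z'=Z|\CL'$ is dissipative. It is
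again a strict pencil, since $\|Z'u\|>\|Au\|\geq\|(\Re Z')u\|$ for
$0\neq u\in\CL'$. We may thus discard any chosen pairs of zeros by
passing to a subspace.

\subsection{Phases}
Let $T$ be any dissipative matrix of size $d$, with eigenvalues $w_j$,
and let $\zeta>0$. Define its \emph{phases}
$\pi>\alpha_1\geq\dots\geq\alpha_d>0$ by letting $\cot\alpha_i$ be the
min-max values of the quotient
\begin{equation}\label{e8}
 \frac{\|v\|^2-\zeta^2\|Tv\|^2}{2\zeta\langle(\Im T)v,v\rangle}.
\end{equation}

\begin{lemma}\label{l7}
The difference $\alpha_i-\pi/2$ has the same sign as
$\zeta\sigma_i(T)-1$. Moreover, with principal arguments,
\begin{align*}
 \sum_i\alpha_i&=\sum_j\arg\big(1-\zeta^2|w_j|^2+2i\zeta\,\Im w_j\big)\\
 &=\sum_j\big[\arg(1+\zeta w_j)-\arg(1-\zeta w_j)\big].
\end{align*}
\end{lemma}
\begin{proof}
The first claim is Sylvester's law of inertia. For the second, take
determinants in
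\[
 (1-\zeta T^*)(1+\zeta T)=1-\zeta^2T^*T+2i\zeta\,\Im T .
\]
This gives $\prod(1-\zeta\bar w_j)(1+\zeta w_j)
=\det(2\zeta\,\Im T)\prod(\cot\alpha_i+i)$, so the three sums agree modulo
$2\pi$. They are continuous in $\zeta$ and tend to $0$ as $\zeta\to0$.
\end{proof}

The next lemma is the key to Theorem~\ref{t1}. It is related to the
classical estimate $\sigma_j=O(1/j)$ for Volterra operators with trace
class imaginary part \cite{gokr}, and the use of determinants follows
that theory. The difference is that no trace or dimension enters the
bound. The small singular values may be arbitrarily numerous.

\begin{lemma}\label{l8}
If $T$ is dissipative and $1\leq j\leq k$, then
\[
 j\,\sigma_j(T)\leq96\,k\max\{\rho(T),\sigma_{k+1}(T)\}.
\]
\end{lemma}
\begin{proof}
We may assume that $k\leq d$ and that the maximum equals $1$. Write
$\sigma_i=\sigma_i(T)$. In an orthonormal basis of right singular vectors,
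\[
 T=\begin{pmatrix}T_{11}&T_{12}\\T_{21}&T'\end{pmatrix},
\]
where $T_{11}$ has size $k$, the $i$th column of $T$ has norm $\sigma_i$,
and $\|T_{12}\|,\|T'\|\leq1$. If $k=d$, the block $T'$ is absent and its
determinant is read as $1$. The function
\[
 f(\zeta)=\frac{\det(1-\zeta T)}{\det(1-\zeta T')}
 =\det\big(1-\zeta T_{11}-\zeta^2T_{12}(1-\zeta T')^{-1}T_{21}\big)
\]
is holomorphic and has no zeros for $|\zeta|<1$. For $|\zeta|\leq1/2$,
the $i$th column of the last matrix has norm at most $1+\sigma_i$. By
Hadamard's inequality,
\[
 \log|f(\zeta)|\leq Q:=\sum_{i\leq k}\log(1+\sigma_i).
\]
Choose the branch with $\log f(0)=0$. The Borel--Carath\'eodory inequality
gives $|\log f(\zeta)|\leq8Q|\zeta|$ for $|\zeta|\leq1/4$.

Fix $0<\zeta\leq1/4$. Let $\alpha_i$ and $\alpha_i'$ be the phases of $T$
and of the dissipative matrix $T'$, and put $\alpha_i'=0$ for $i>d-k$. By
Lemma~\ref{l7},
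\[
 \sum_i(\alpha_i-\alpha_i')=\Im\big(\log f(-\zeta)-\log f(\zeta)\big)
 \leq16Q\zeta .
\]
On the space where $T'$ acts, the quotient \eqref{e8} for $T$ is no
larger than that for $T'$. Hence $\alpha_i\geq\alpha_i'$ for every $i$.
Also $\|T'\|\leq1$ gives $\alpha_i'\leq2\arctan\zeta\leq1/2$. So all the
terms of the sum are non-negative, and those with $\sigma_i\geq1/\zeta$
exceed $1$. If $\sigma_j\geq4$ we may take $\zeta=1/\sigma_j$, and we
conclude that in all cases
\begin{equation}\label{e9}
 \sigma_j\leq\max\{4,16Q/j\}.
\end{equation}

It remains to bound $q=Q/k$. By \eqref{e9}, $1+\sigma_i\leq(5+16q)k/i$
for $i\leq k$. Sum the logarithms and use $k^k\leq e^kk!$ to get
$q\leq1+\log(5+16q)$. This forces $q<6$, and \eqref{e9} becomes
$\sigma_j\leq96k/j$.
\end{proof}

\subsection{An inequality for the angles of the zeros}
The remaining two lemmas are needed only for Theorem~\ref{t5}. The proof
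below adapts to matrices the Schwarz lemma with prescribed critical
points of Nehari and Heins \cite{ne1,hei}. It ends with a Sturm
comparison, as in Nehari's work on the Schwarzian derivative \cite{ne2}.

\begin{lemma}\label{l9}
Let $P$ be strict with $A$ singular, and let $\theta_j=\arg z_j$. Then
$\sum_j\theta_j/(\pi-\theta_j)\geq1$.
\end{lemma}
\begin{proof}
Suppose not. Choose weights $c_j>\theta_j/(\pi-\theta_j)$ with
$\sum c_j=1$, and numbers $a_j,b_j$ with
$1+1/c_j<a_j<b_j<\pi/\theta_j$. For real $x$ write $P=P(x)$, $X=x-A$ and
\[
 p_j(x)=\frac{\Im z_j}{|x-z_j|^2},\qquad
 q(x)=\tr\big(P^{-1}-P^{-1}XP^{-1}X\big).
\]

\emph{Step 1.} We claim that
\begin{equation}\label{e10}
 3q\leq\sum_jc_j(a_j^2-1)p_j^2 .
\end{equation}
For $z=x+iy$ with $y\geq0$, put
\[
 G=B-(z+\bar z)A+z\bar z=P(x)+y^2,\qquad H=G^{-1/2}P(z)G^{-1/2},
\]
and $U=-\log|\det H|$. By \eqref{e1} and the Cauchy--Schwarz inequality,
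$\|H\|\leq1$. We have $P(z)-G=2iy(z-A)$ and $P(z)+P(z)^*-2G=-4y^2$. So,
away from the $z_j$,
\begin{align*}
 y^2\Delta U&=4y^2\,\tr\big(G^{-1}-G^{-1}(\bar z-A)G^{-1}(z-A)\big)\\
 &=\tr(2-H-H^*)-\tr\big((H-1)^*(H-1)\big)\\
 &=\tr(1-H^*H)\geq1-e^{-2U}.
\end{align*}
The last step is $\sum(1-h_i)\geq1-\prod h_i$ for $h_i\in[0,1]$. Next put
\[
 g_j=\log\Big|\frac{z-\bar z_j}{z-z_j}\Big|,\qquad
 U_j=\log\frac{\sinh a_jg_j}{a_j\sinh g_j}.
\]
Away from $z_j$, the function $g_j$ is harmonic and
$y|\nabla g_j|=\sinh g_j$. Hence $y^2\Delta U_j=1-e^{-2U_j}$.

The difference $U-\sum c_jU_j$ tends to $0$ on $\R$ and at infinity. It
tends to $-\infty$ at each $z_j$, because $U-\sum g_j$ and
$U_j-(a_j-1)g_j$ are locally bounded and $c_j(a_j-1)>1$. Where it is
positive, convexity of the exponential gives
\[
 y^2\Delta\Big(U-\sum c_jU_j\Big)\geq\sum c_je^{-2U_j}-e^{-2U}>0 .
\]
It therefore has no positive maximum, and $U\leq\sum c_jU_j$. As $y\to0$,
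\[
 U=y^2\big(\tr P^{-1}+\tfrac12(\log\det P)''\big)+O(y^4)=2qy^2+O(y^4).
\]
Also $g_j=2p_jy+O(y^3)$, so $U_j=\frac23(a_j^2-1)p_j^2y^2+O(y^4)$. This
proves \eqref{e10}.

\emph{Step 2.} Realize $P$ as in \eqref{e3}. Let $J:\C^d\to\C^{2d}$ be
the inclusion of $\CL$, and put $S=(M-x)J$. Then $S^*S=P$ and $J^*S=-X$,
and $R=1-SP^{-1}S^*$ is an orthogonal projection. Choose $u\neq0$ with
$Au=0$. Let $e=MJu=(0,Vu)\neq0$ and $\phi(x)=\|Re\|$. The vector
$f=S^*e=V^2u$ does not depend on $x$, and
\[
 \phi^2=\|e\|^2-\langle P^{-1}f,f\rangle .
\]
Thus $\phi$ is bounded, $\phi(0)=0$ and $\phi(-\infty)=\|e\|$.

Put $w=P^{-1}f$. Then $w'=-2P^{-1}Xw$ and $J^*Re=Xw$. Where $\phi>0$,
\begin{align*}
 \phi\phi'&=\langle Xw,w\rangle=\langle Re,RJw\rangle,\\
 \phi\phi''+\phi'^2&=\|w\|^2-4\|P^{-1/2}Xw\|^2 .
\end{align*}
The first line gives $\phi'^2\leq\|RJw\|^2=\|w\|^2-\|P^{-1/2}Xw\|^2$.
Hence
\[
 \phi\phi''\geq-3\|P^{-1/2}J^*Re\|^2\geq-3\,\tr(P^{-1}J^*RJ)\,\phi^2
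 =-3q\phi^2 .
\]

\emph{Step 3.} For $x\leq0$ we have $0<\arg(z_j-x)\leq\theta_j$, and the
derivative of this argument is $p_j$. For a small fixed $\eta>0$, the
functions
\[
 \chi_j(x)=|x-z_j|\sin\big(b_j\arg(z_j-x)+\eta\big)
\]
are positive on $(-\infty,0]$ and tend to $\infty$ as $x\to-\infty$. They
satisfy $\chi_j''=-(b_j^2-1)p_j^2\chi_j$. Let $\chi=\prod\chi_j^{c_j}$. By
the Cauchy--Schwarz inequality and \eqref{e10},
\[
 \chi''/\chi\leq\sum c_j\chi_j''/\chi_j<-3q .
\]
The quotient $\phi/\chi$ vanishes at $0$ and at $-\infty$, so it has a
positive interior maximum. There $\phi''/\phi\leq\chi''/\chi<-3q$, which
contradicts Step 2.
\end{proof}

\begin{lemma}\label{l10}
If $P$ is strict and $\kappa=\sum_jr_1/r_j$, then
$r_1\leq s_1\cot\frac{\pi}{2\kappa+2}$.
\end{lemma}
\begin{proof}
We use a M\"obius change of variable, as in \cite[Section~2]{bost}. With
$s=s_1$ and $\zeta=(z-s)/(z+s)$,
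\[
 (1-\zeta)^2P(z)=\zeta^2P(-s)-2\zeta(B-s^2)+P(s).
\]
The matrix
$\left(\begin{smallmatrix}P(-s)&B-s^2\\B-s^2&P(s)\end{smallmatrix}\right)$
is positive definite, because its form at $(u,v)$ is that of
$\left(\begin{smallmatrix}1&A\\A&B\end{smallmatrix}\right)$ at
$(s(u-v),u+v)$. Multiplying the identity on both sides by $P(-s)^{-1/2}$
therefore gives a strict pencil in $\zeta$. Its middle coefficient is
singular. As $r_j\geq s$, its zeros in the upper half-plane have arguments
\[
 \arg(r_j^2-s^2+2is\,\Im z_j)\leq2\arctan(s/r_j).
\]
By Lemma~\ref{l9}, $\sum\varphi(s/r_j)\geq1$, where
$\varphi(\tan\alpha)=\alpha/(\pi/2-\alpha)$.

The quotient $\varphi(\tan\alpha)/\tan\alpha$ is increasing. Indeed, with
$\beta=2\alpha$, its logarithmic derivative is
$2\pi/(\beta(\pi-\beta))-2/\sin\beta\geq0$. Hence
$\kappa\,\varphi(s/r_1)\geq1$, that is,
$\arctan(s/r_1)\geq\pi/(2\kappa+2)$.
\end{proof}

\section{Proof of Theorems~\ref{t1}, \ref{t2} and \ref{t5}}

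Replacing $B$ by $B+\eta$ with $\eta>0$ makes any pencil strict, and all
the $r_j$ and $s_j$ are continuous as $\eta\to0$. So inequalities between
these numbers need only be proved for strict pencils.

\subsection{Proof of Theorem~\ref{t1}}
We show that for integers $l\geq0$, $j\geq1$ and $j+l\leq k\leq d$,
\begin{equation}\label{e11}
 j\,\min\{r_{l+1},s_{k+1}\}\leq96\,k\,s_{j+l}.
\end{equation}
Let $P$ be strict. By Schur's theorem, $Z$ has an invariant subspace of
codimension $l$ on which its eigenvalues are $z_{l+1},\dots,z_d$. Let
$Z'$ be the restriction, and $T'=-Z'^{-1}$. Then $\rho(T')=1/r_{l+1}$. By
the min-max principle, $\sigma_j(T')\geq1/s_{j+l}$ and
$\sigma_{k+1}(T')\leq1/s_{k+1}$. Lemma~\ref{l8} for $T'$ gives
\eqref{e11}.

The case $l=0$, $j=1$ is \eqref{e5}. For \eqref{e4}, put $l=\nu(\tau)$,
$j=N(t)-l$ and $k=N(\tau)$. If $j\leq0$ there is nothing to prove.
Otherwise $r_{l+1}\geq\tau$, $s_{k+1}>\tau$ and $s_{j+l}\leq t$, so
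\eqref{e11} gives $j\tau\leq96kt$. \qed

\subsection{Proof of Theorem~\ref{t2}}
Consider first the pencil of size $m$ in Lemma~\ref{l6}. It has $r_1>1$,
$s_1\leq100/m$ and $s_m\leq32$. Inequality \eqref{e11} with $l=0$ and
$k=m$ gives $s_j\geq j/(96m)$. Inequality \eqref{e5} gives
$\min\{1,s_j\}\leq10^4j/m$. Thus its residuals lie within an absolute
factor of the \emph{nominal values} $j/m$, $j=1,\dots,m$.

By scaling, let $r=1$. Write $\hat N$ for the counting function of the
$\hat s_j$, and put $p=\hat N(1)$ and
\[
 n_l=\min_{0\leq i\leq l}\lfloor2^{i-l}\hat N(2^{-i})\rfloor,
 \qquad l=0,1,\dots
\]
Then $n_0=p$, $n_l\geq2n_{l+1}$, and $n_l=0$ for large $l$. For each $l$
take $n_l-2n_{l+1}$ copies of the pencil of size $2^l$. Their total size
is $p$. Arrange all their nominal values as
$s_1^\circ\leq\dots\leq s_p^\circ\leq1$. The number of these which do not
exceed $2^{-l}$ is
\[
 \sum_{i\geq l}2^{i-l}(n_i-2n_{i+1})=n_l .
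\]
Choose an integer $a\geq0$ with $\Gamma\leq2^a<2\Gamma$. The definition
of $n_l$ and the hypothesis \eqref{e6} give
\[
 \hat N(2^{-l-a})\leq n_l\leq\hat N(2^{-l}).
\]
Consequently $\hat s_j/2\leq s_j^\circ\leq4\Gamma\hat s_j$ for $j\leq p$.

Form the direct sum of these pencils and the scalar pencils
$z^2+\hat s_j^2$, $j>p$. It has size $d$, and all its zeros satisfy
$|z|>1$. Termwise inequalities between two finite sequences survive
increasing rearrangement, so its residuals satisfy the required bounds.
\qed

\subsection{Proof of Theorem~\ref{t5}}
The lower bound was noted in Section~2, and optimality in
Section~\ref{ss2}. Let $P$ be strict and let $T$ be given by \eqref{e7}.
Put $\rho=1/r_1$, $\epsilon=1/s_{k+1}$ and
$\omega(x)=\cot\frac{\pi}{2x+2}$. We must show that
\begin{equation}\label{e12}
 \|T\|\leq\rho\,\omega(k)+500k\epsilon .
\end{equation}
For $x\geq1$ we have $0<\omega'(x)\leq\pi/4$. If $k=d$, then \eqref{e12}
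follows from Lemma~\ref{l10}. So let $k<d$, and put
$\Lambda=8\epsilon/\pi$. By Schur's theorem we can write
\[
 T=\begin{pmatrix}T_1&X\\0&T_2\end{pmatrix},
\]
where $T_1$ carries the eigenvalues $w_1,\dots,w_m$ of modulus at least
$\Lambda$, and $T_2$ the others. Either block may be absent. Both are
dissipative, and $\sigma_{k+1}(T_i)\leq\epsilon$. Positivity of $\Im T$
gives $\|X\|^2\leq4\|T_1\|\|T_2\|$. Hence, by Lemma~\ref{l8},
\begin{equation}\label{e13}
 \|T\|\leq\|T_1\|+2\|T_2\|\leq\|T_1\|+192k\Lambda .
\end{equation}

Suppose that $m\geq1$, and apply Lemma~\ref{l7} to $T_1$ with
$\zeta=1/\epsilon$. At least $m-k$ of the phases are at most $\pi/2$, so
\[
 \frac\pi2(m-k)\leq\sum_i(\pi-\alpha_i)
 =\sum_j\arg\big(|w_j|^2-\epsilon^2+2i\epsilon\,\Im w_j\big)
 \leq\sum_j\frac{2\epsilon}{|w_j|}.
\]
In other words, $\sum_j\big(1-\Lambda/(2|w_j|)\big)\leq k$. Now
\[
 x\leq(\rho+\Lambda)\Big(1-\frac{\Lambda}{2x}\Big)
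 \qquad\text{for }\Lambda\leq x\leq\rho,
\]
because this holds at both ends and the right side is concave. Therefore
$\kappa:=\sum_j|w_j|/\rho\leq k+k\Lambda/\rho$.

The block $T_1$ acts on an invariant subspace of $Z$. Lemma~\ref{l10},
applied to the compression of $P$ to this subspace, gives
\[
 \|T_1\|\leq\rho\,\omega(\kappa)\leq\rho\,\omega(k)+\frac\pi4k\Lambda .
\]
Together with \eqref{e13} this proves \eqref{e12}, since
$(192+\pi/4)\,8/\pi<500$. \qed

\section{Eigenvalues in the essential spectrum}

Let $M$ be bounded and let $\psi$ be an eigenvector satisfying
\eqref{e2}. By \eqref{e5} with $k=d$,
\[
 \dist(\lambda,\spec P_n)=O\big(\delta(n)\dim\CL_n\big).
\]
Theorem~\ref{t2} concerns residuals, and a vector with a small residual
need not be close to an eigenvector. One might therefore hope for a
better estimate at a true eigenvalue. The following theorem rules this
out, even for a fixed operator and a simple eigenvalue.

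\begin{theorem}\label{t11}
Let $0<t_n\leq1$. There are a bounded self-adjoint operator $M$, with
kernel spanned by a unit vector $\psi$, and trial spaces $\CL_n$ such
that $\Pi_n\to I$ strongly, $n\leq\dim\CL_n\leq2n$, and
\[
 \|\psi-\Pi_n\psi\|\leq100\,t_n/n,\qquad \dist(0,\spec P_n)>t_n .
\]
\end{theorem}
\begin{proof}
Take $A$, $B$ and $u$ from Lemma~\ref{l6}, and let $V=(B-A^2)^{1/2}$. Put
$\beta=\|Vu\|\leq100/m$ and $f=Vu/\beta$. For $0<t\leq1$ consider
\[
 M_{m,t}=\begin{pmatrix}tA&tV&0\\tV&0&f\\0&f^*&0\end{pmatrix}
 \quad\text{on }\C^m\oplus\C^m\oplus\C,
\]
with the first summand as trial space. Its norm is at most $65$. Its
pencil is $z^2-2ztA+t^2B$, whose zeros are purely imaginary and of
modulus greater than $t$. Since $V$ is invertible and $Au=0$, its kernel
is spanned by $(u,0,-t\beta)$. The normalized null vector thus lies
within $100t/m$ of the trial space.

For real $\mu\neq0$ define a block $M_m^\mu$, with a marked eigenvector
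for the eigenvalue $\mu$, as follows. If $|\mu|\geq1$, take the
$1\times1$ matrix $\mu$, with the whole space as trial space. If
$|\mu|<1$, take $\mu+cM_{m,1}$, where $c\in[1,2]$ is chosen to make this
matrix invertible, and mark the null vector of $M_{m,1}$. In both cases
the pencil has no zeros in $|z|<1$, and in the second case it has none on
$|z|=1$. To avoid the circle in the first case too, we use the second
recipe also when $|\mu|=1$.

Let $\Sigma$ be the smallest set which contains the non-zero eigenvalues
of all the $M_{n,t_n}$ and which contains, together with $\mu$, the
eigenvalues of all the $M_m^\mu$. It is countable and bounded, and
$0\notin\Sigma$. Let $M$ be diagonal in an orthonormal basis
$\psi=\psi_0,\psi_1,\dots$, with eigenvalues $\mu_0=0,\mu_1,\dots$, where
the sequence $(\mu_i)_{i\geq1}$ runs through $\Sigma$ and takes each value
infinitely often.

Given $n$, let $m=\lfloor\sqrt n\rfloor$. Using spare basis vectors, choose
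mutually orthogonal invariant subspaces $\CH_0,\dots,\CH_m$ on which $M$
is unitarily equivalent to
$M_{n,t_n},M_m^{\mu_1},\dots,M_m^{\mu_m}$. Do this so that $\psi_0$
corresponds to the null vector of the first block, and $\psi_i$ to the
marked eigenvector of $M_m^{\mu_i}$. Let $\CL_n$ be the sum of the
corresponding trial spaces. Then $n\leq\dim\CL_n\leq n+m^2$, and $P_n$ is
the direct sum of the pencils of the blocks. Both estimates follow.
Finally, $\|\psi_i-\Pi_n\psi_i\|\leq100/m$ for $i\leq m$, so $\Pi_n\to I$
strongly.
\end{proof}

In this example \eqref{e2} holds with $\delta(n)=O(t_n/\dim\CL_n)$, so the
rate $\delta(n)\dim\CL_n$ is attained. For $t_n\equiv1$ the eigenvalue is
missed altogether, although $\delta(n)\dim\CL_n$ is bounded. Hence the
condition $\delta(n)\dim\CL_n\to0$ cannot be relaxed to boundedness. The
spaces just constructed are not nested, and we do not know whether the
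same rates can occur for nested ones.

\end{document}
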